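\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\pf}{\noindent{\bf Proof:}\, }
\def\endpf{\hfill\rule{7pt}{7pt}\bigskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\exc}{exc}

\begin{document}
\title{The exact bound for packing $4$-cycles in regular tournaments,
with an application to interchange graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for large $n$, every regular tournament with $n$ vertices has
$\lceil (n-1)^2/8\rceil-1$ arc-disjoint directed $4$-cycles, and that the
carousel tournament has no more. Such a packing misses only about $n/2$ arcs.
A large regular tournament that is far from the carousel can be decomposed into
directed $4$-cycles whenever its number of arcs is divisible by four. As an
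application, Brualdi's conjectured bound on distances in interchange graphs
holds, and is sharp, for the matrix of a large regular tournament and its
transpose.
\end{abstract}

\section{Introduction}
Every digraph in this paper is a finite oriented graph: it has no loops, no
multiple arcs and no cycles of length two. We identify a digraph $D$ with its
set of arcs and write $|D|$ for their number. Paths and cycles are directed
unless stated otherwise. A digraph, connected or not, is {\em Eulerian} if
indegree equals outdegree at each vertex, and an Eulerian tournament is called
{\em regular}. A {\em packing} is a set of arc-disjoint $4$-cycles, and a
{\em decomposition} is a packing that covers all arcs.

Let $f(n)$ be the largest integer such that every regular tournament with $n$
vertices has a packing of size $f(n)$. Counting arcs gives $f(n)\le n(n-1)/8$.
Yuster \cite{Yu} proved that $f(n)\ge(1-o(1))n^2/(8+\sqrt{32})$, which is about
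$58$ per cent of this, and as far as we know this is the best published bound.
He derived it from his work on the conjecture of Brualdi and Shen \cite{BrSh}
that Eulerian orientations of complete bipartite graphs have decompositions.
The same question has been studied for other cycle lengths. K\"uhn and Osthus
\cite{KuOs} decomposed large regular tournaments into Hamilton cycles, while for
triangles the bounds of \cite{AkYu,Yu2} leave the leading constant open. We
determine $f(n)$ exactly for large $n$.

\begin{theo}\label{t1}
For every sufficiently large odd $n$ we have $f(n)=\lceil (n-1)^2/8\rceil-1$.
\end{theo}

The upper bound is short. Let $n=2k+1$. For $a,b\in\Z_n$ let $[a,b]$ be the
residue of $b-a$ in $\{0,\ldots,n-1\}$ and let $|ab|=\min\{[a,b],[b,a]\}$. The
{\em carousel} $R_n$ has the arc $ab$ whenever $1\le[a,b]\le k$. For an arc $e$
on $\Z_n$ put
$$
\sigma(e)=\frac{4|e|}{n}-1,
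$$
and extend $\sigma$ linearly. Every tournament $T$ on $\Z_n$ has
$\sigma(T)=2k(k+1)-k(2k+1)=k$. A $4$-cycle of $R_n$ goes exactly once around
$\Z_n$, so $\sigma$ vanishes on it. Since $\sigma(e)<1$, every packing of $R_n$
misses more than $k$ arcs, and so has fewer than $k^2/2=(n-1)^2/8$ cycles.

Our second theorem says that divisibility is the only obstruction far from the
carousel, and that $\sigma$ is the only obstruction inside it. A digraph with
$n$ vertices is {\em $\eta$-dense} if all its indegrees and outdegrees are at
least $(1/2-\eta)n$. A {\em diamond} is a $3$-cycle together with a vertex that
dominates it or is dominated by it.

\begin{theo}\label{t2}
For every $\eps>0$ there are $\eta>0$ and $n_0$ such that an $\eta$-dense
Eulerian digraph $D$ with $n\ge n_0$ vertices has a decomposition in each of the
following cases:\\
{\rm (I)} $D$ contains at least $\eps n^4$ diamonds and $4$ divides $|D|$;\\
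{\rm (II)} $D$ is a subgraph of a carousel, and $\sigma(D)=0$ in that carousel.
\end{theo}

A large regular tournament has cycles of lengths $3$, $5$ and $6$ (see
\cite{Mo}), and if it has few diamonds then it is close to the carousel (Lemma
\ref{l31}). Hence we obtain the following.

\begin{coro}\label{c1}
Fix $\gamma>0$ and let $n$ be large. If a regular tournament cannot be made
isomorphic to $R_n$ by reversing at most $\gamma n^2$ arcs, then it has a
packing that misses at most six arcs. It has a decomposition if and only if
$n\equiv1\pmod 8$.
\end{coro}

The packing problems of \cite{BrSh,Yu} come from interchange graphs. The
vertices of such a graph are the $m\times n$ $\{0,1\}$-matrices with prescribed
row and column sums, and two of them are adjacent if they differ exactly in a
$2\times2$ submatrix. Brualdi \cite{Br} conjectured that the distance $i(A,B)$
between two vertices is at most $mn/4$. If $A$ is the adjacency matrix of a
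regular tournament, then $A$ and $A^{\top}$ lie in the same interchange graph
and differ in all off-diagonal entries. Theorem \ref{t1} is exactly strong
enough to give the conjectured bound for these pairs.

\begin{coro}\label{c2}
Let $A$ be the adjacency matrix of a regular tournament $T$ with $n$ vertices,
where $n$ is large. Then $i(A,A^{\top})\le\lfloor n^2/4\rfloor$, with equality
if $T=R_n$.
\end{coro}
\pf
Walkup's formula \cite{Wa} gives $i(A,A^{\top})=|T|-q$, where $q$ is the maximum
number of arc-disjoint cycles in the bipartite double cover of $T$. As
$|T|-k^2=\lfloor n^2/4\rfloor$, we must compare $q$ with $k^2$. Take a packing
of $T$ of size $\lceil k^2/2\rceil-1$ and split the remaining arcs into cycles.
An even cycle lifts to two cycles and an odd cycle to one. If $k$ is odd, the
$k+2$ remaining arcs give at least one cycle. If $k$ is even, the $k+4$
remaining arcs give at least two. Thus $q\ge k^2$. For $T=R_n$, a $2j$-cycle of
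the cover goes at most $j-1$ times around $\Z_n$, so its $\sigma$-value is at
most $2j-4$. Summing over a partition into $q$ cycles gives $2k\le2|T|-4q$, that
is, $q\le k^2$.
\endpf

We do not settle the conjectures of Brualdi and of Brualdi and Shen in general.
Our proof uses the fact that few vertices of a tournament can have nearly the
same neighborhoods, and this fails in bipartite tournaments.

Section 2 proves Theorem \ref{t2} by the iterative absorption method of Barber,
K\"uhn, Lo and Osthus \cite{BKLO}, in the form presented in \cite{BGKLMO}. The
idea of correcting a fractional packing by local changes also comes from that
method \cite{GKLO}. The new ingredient is a description of the lattice spanned
by the $4$-cycles. Section 3 treats tournaments close to the carousel and
proves Theorem \ref{t1}. We write $a\ll b$ to mean that $a>0$ is sufficiently
small in terms of $b$. All concentration statements follow from the inequalities
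of Chernoff and Azuma, applied to independent choices, random subsets or random
permutations (see \cite{AlSp}).

\section{Proof of Theorem \ref{t2}}
For vertices $a,b$ let $P(a,b)=N^+(a)\cap N^-(b)$ and $p(a,b)=|P(a,b)|$. In a
digraph with $n$ vertices, the pair $\{a,b\}$ is {\em $\beta$-thick} if $a$ and
$b$ are adjacent and $p(a,b),p(b,a)\ge\beta n$.

\begin{lemma}\label{l21}
Let $D$ be $\eta$-dense with $n$ vertices, where $\eta$ is small.\\
{\rm (a)} In any vertex set $S$, at most $2s+2\eta n$ vertices have at most $s$
in-neighbors in $S$. The same holds for out-neighbors.\\
{\rm (b)} $|p(a,b)-p(b,a)|\le4\eta n$ for all $a,b$.\\
{\rm (c)} If $\beta\ge\eta$, each vertex forms a $\beta$-thick pair with all but
at most $26\beta n$ vertices.\\
{\rm (d)} Each arc lies on at least $n^2/40$ $4$-cycles.
\end{lemma}
\pf
Each vertex is adjacent to all but at most $2\eta n$ vertices. So any $t$
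vertices span at least $t(t-2\eta n)/2$ arcs, which gives (a). Both
$d^+(a)-p(a,b)$ and $d^+(b)-p(b,a)$ exceed $|N^+(a)\cap N^+(b)|$ by an amount in
$[0,2\eta n]$, which gives (b). For (c), apply (a) with $s=(\beta+4\eta)n$ to
in-neighbors in $N^+(a)$ and to out-neighbors in $N^-(a)$, and use (b).

The $4$-cycles through $uv$ correspond to the arcs from $X=N^+(v)$ to
$Y=N^-(u)$. Let $|X\cap Y|=tn$. Up to errors $O(\eta)n^2$, there are $n^2/8$
arcs leaving $X$, at most $tn^2/2$ of them end outside $Y$, and $X\cap Y$ spans
$t^2n^2/2$ arcs. Now (d) follows from $\max\{0,1/8-t/2\}+t^2/2\ge1/32$.
\endpf

An {\em $(\eps,\eta)$-host} is an $\eta$-dense digraph, with $n$ vertices say,
that either has at least $\eps n^4$ diamonds (type I) or is a subgraph of a
carousel (type II). We keep the type and the carousel fixed when passing to
subgraphs. A {\em circulation} is a vector indexed by the arcs, possibly with
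negative entries, whose net flow at each vertex is zero. We regard subgraphs as
$\{0,1\}$-vectors. An integer circulation $g$ is {\em divisible} if its sum of
entries is a multiple of $4$ (type I), or if $\sigma(g)=0$ (type II). Removing a
$4$-cycle preserves divisibility.

A {\em triangle} $\Delta$ is a set of three pairwise adjacent vertices. If
$\Delta$ is cyclic, let $\partial\Delta$ be the sum of its arcs. If its arcs are
$ab,bc,ac$, let $\partial\Delta=ac-ab-bc$ and call $ac$ its {\em base}. In both
cases $\partial\Delta$ is a circulation whose sum of entries is $-1$ modulo $4$.
In a carousel, $\sigma(\partial\Delta)=1$.

\begin{lemma}\label{l22}
Let $1/n\ll\eta\ll\eps$. In an $(\eps,\eta)$-host with $n$ vertices, every
divisible circulation is an integer combination of $4$-cycles.
\end{lemma}
\pf
Write $\equiv$ for congruence modulo integer combinations of $4$-cycles. If
$P(b,a)\ne\emptyset$, then all $2$-paths from $a$ to $b$ are congruent. For an
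arc $ab$ with $P(a,b),P(b,a)\ne\emptyset$, it follows that $\partial\Delta$ lies
in a single class $\tau(ab)$ for all cyclic triangles containing $ab$ and all
triangles with base $ab$. Take $\eta\ll\beta\ll\eps$ and $\beta'=\beta/100$. We
first show that $\tau$ is constant on the $\beta$-thick arcs.

Fix a vertex $u$ and let $S=N^+(u)$. For $a\in S$, the set $Z_a=P(u,a)$ consists
of the in-neighbors of $a$ in $S$. We claim that
\begin{equation}\label{e1}
|Z_a\cap Z_b|>114\eta n\quad\Longrightarrow\quad\tau(ua)=\tau(ub).
\end{equation}
Both classes are defined, by Lemma \ref{l21}(b). By Lemma \ref{l21}(a), some
$z\in Z_a\cap Z_b$ has more than $56\eta n$ out-neighbors in $S$. Then
$|N^-(u)\cap N^-(z)|\ge d^-(z)-p(u,z)-2\eta n>52\eta n$. By Lemma \ref{l21}(c),
some $x\in N^-(u)\cap N^-(z)$ has $P(a,x),P(b,x)\ne\emptyset$. Hence
$xu+ua\equiv xz+za$, so
$$
\tau(ua)\equiv ua-uz-za\equiv xz-xu-uz.
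$$
The same holds for $b$, which proves (\ref{e1}).

Now let $ua$ and $ub$ be $\beta'$-thick. By symmetry we may assume that at least
a third of the pairs in $Z_a\times Z_b$ are arcs from $Z_a$ to $Z_b$. Then at
least a fifth of the vertices of $Z_b$ have at least $|Z_a|/6$ in-neighbors in
$Z_a$. By Lemma \ref{l21}(a), one of them, say $c$, also has at least
$\beta'n/20$ in-neighbors in $Z_b$. So (\ref{e1}) gives
$\tau(ua)=\tau(uc)=\tau(ub)$. Call this common value $\tau_u$. A $\beta$-thick
arc $ua$ lies on a cyclic triangle $uay$ in which $ay$ is $\beta'$-thick, so
$\tau_u=\tau_a$. Any two vertices are joined to a common vertex by $\beta$-thick
arcs, so all $\tau_u$ are equal to one class $\tau$.

Call a triangle {\em good} if it is cyclic and has a $\beta$-thick arc, or if it
has a $\beta$-thick base. Good triangles satisfy $\partial\Delta\equiv\tau$.
Consider a walk $v_0v_1v_2v_3$ in the underlying undirected graph. There is a
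vertex $z$ that forms a $\beta$-thick pair with every $v_i$ and lies outside
$P(a,b)$ for every arc $ab$ of the walk that is not $\beta$-thick. All three
triangles $zv_iv_{i+1}$ are good, and modulo these the walk equals $v_0zv_3$.
Repeating this shortens any closed walk to a trivial one. Thus every integer
circulation $g$ has the form $\sum c_\Delta\partial\Delta$ with good $\Delta$
and integer $c_\Delta$, and $g\equiv c\tau$ for $c=\sum c_\Delta$.

Suppose that $g$ is divisible. In type II we have $c=\sigma(g)=0$. In type I we
have $4\mid c$, and there is a diamond all of whose arcs are $\beta$-thick. The
vectors $\partial\Delta$ of its four triangles sum to zero, so $4\tau\equiv0$.
In both cases $g\equiv0$.
\endpf

We need a special case of a theorem of Ehard, Glock and Joos.

\begin{lemma}[{\cite[Theorem 1.2]{EGJ}}]\label{l23}
There is $\alpha>0$ such that the following holds for large $d$. Let $\cal H$ be
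a $4$-uniform hypergraph with degrees at most $d$, codegrees at most $d^{3/4}$
and at most $\exp(d^{\alpha^2})$ edges. Given at most $\exp(d^{\alpha^2})$ sets
of edges, each of size at least $d^{5/4}$, there is a matching of $\cal H$ that
contains $(1\pm d^{-\alpha})|E|/d$ edges from each given set $E$.
\end{lemma}

A digraph with $n$ vertices is {\em $\xi$-balanced} if
$|d^+(v)-d^-(v)|\le\xi n$ for all $v$ and, in type II, its $\sigma$-value is at
most $\xi n^2$ in absolute value.

\begin{lemma}\label{l24}
Let $1/n\ll\xi\ll\gamma\ll\eta\ll\eps$. A $\xi$-balanced $(\eps,\eta)$-host $D$
with $n$ vertices has a packing that misses at most $\gamma n$ arcs at each
vertex.
\end{lemma}
\pf
Give a $4$-cycle $Q$ the weight
$$
w(Q)=\sum_{\{a,b\}}\frac{1}{n\max\{p(a,b),p(b,a),\sqrt\eta\,n\}},
$$
where the sum is over its two diagonals. Then
$2/n^2\le w(Q)\le2/(\sqrt\eta\,n^2)$. An arc lies on $(1\pm2\eta)n$ $2$-paths.
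Such a path, from $a$ to $b$, contributes $p(b,a)$ times the displayed term to
the total weight on the arc. This contribution is at most $1/n$, and it is at
least $(1-4\sqrt\eta)/n$ if $\{a,b\}$ is $\sqrt\eta$-thick. Hence the error
$g=D-\sum w(Q)Q$ has maximum norm $\|g\|=O(\sqrt\eta)$.

We claim that, for a constant $C=C(\eps)$, any weighting with error $g$ can be
changed by at most $C\|g\|/n^2$ on each cycle so that the new error has norm at
most $\|g\|/2+C\xi$. Note that $g$ has the same net flows as $D$, and in type II
the same $\sigma$-value. Regard $g$ as an antisymmetric function on pairs that
vanishes on nonadjacent pairs. Around each triangle $\Delta=abc$ send the flow
$(g(a,b)+g(b,c)+g(c,a))/n$. This flow is $c_\Delta\partial\Delta$ with
$|c_\Delta|\le3\|g\|/n$. The value of $g'=\sum c_\Delta\partial\Delta$ on an arc
$ab$ is
$$
\frac1n\sum_c\bigl(g(a,b)+g(b,c)+g(c,a)\bigr),
$$
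where $c$ runs over all but at most $4\eta n$ vertices. Therefore
$\|g-g'\|\le12\eta\|g\|+2\xi$.

Choose $\eta_1=\eta_1(\eps)$ so that Lemma \ref{l22} applies to large
$(\eps/2,\eta_1)$-hosts, and let $K$ be large in terms of $\eps$. We may assume
$\eta\le\eta_1/2$. For each $\Delta$, choose a uniformly random triangle
$\Delta'$ and a random set $Z$ of $K$ vertices. Given $\Delta$ and $\Delta'$,
the set $\Delta\cup\Delta'\cup Z$ induces an $(\eps/2,\eta_1)$-host with
probability at least $1/2$, and we condition $Z$ on this event. In type I the
vector $4\partial\Delta$ is divisible, and in type II the vector
$\partial\Delta-\partial\Delta'$ is. So Lemma \ref{l22} writes $\partial\Delta$,
respectively $\partial\Delta-\partial\Delta'$, as a real combination of
$4$-cycles in this set. There are finitely many configurations, so the
coefficients can be bounded in terms of $K$. Multiply the expected combination
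by $c_\Delta$, sum over $\Delta$, and add the result to $w$.

There are at least $n^3/7$ triangles. Hence, averaged over $\Delta$, a given
$4$-cycle lies in $\Delta\cup\Delta'\cup Z$ with probability $O_K(n^{-4})$, and
its weight changes by $O_K(\|g\|/n^2)$. In type I the new error is $g-g'$. In
type II it is $g-g'+\sigma(g')\,\mathbb E\,\partial\Delta'$, where
$|\sigma(g')|\le(\xi+\|g-g'\|)n^2$ and
$\|\mathbb E\,\partial\Delta'\|\le7/n^2$. This proves the claim.

Apply the claim until $\|g\|\le4C\xi$. The norms decrease geometrically, so each
weight changes by $O(C\sqrt\eta)/n^2\le1/n^2$ in total and stays positive. Form
a hypergraph on the arcs of $D$ by taking each $Q$ independently with
probability $w(Q)n^{3/2}$. With high probability all degrees are
$(1\pm5C\xi)n^{3/2}$, and the codegrees are at most $n$. Apply Lemma \ref{l23}
with $d=(1+5C\xi)n^{3/2}$ and, for each vertex $v$ of $D$, the set of chosen
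cycles through $v$. The resulting packing has at least $(1-11C\xi)d^+(v)$ cycles
through each $v$.
\endpf

The next lemma pushes all uncovered arcs into a prescribed small set.

\begin{lemma}\label{l25}
Let $1/n\ll\xi\ll\mu\ll\eta\ll\eps$. Let $D$ be a divisible $(\eps,\eta)$-host
on a set $V$ of $n$ vertices, and let $U'\subset U\subset V$ with
$|U|=\lfloor\mu n\rfloor$ and $|U'|\le\mu|U|$. Suppose that $D[U]$ is
$\xi$-balanced, and that for all $a,b\in V$,
\begin{equation}\label{e2}
|N^\pm(a)\cap U|\ge(1/2-\eta)|U|,\qquad
|P(a,b)\cap U|=\bigl(p(a,b)/n\pm\eta\bigr)|U|.
\end{equation}
Then $D$ has a packing that covers all arcs outside $D[U]$, no arc of $D[U']$,
and at most $\mu^3n$ arcs of $D[U]$ at each vertex.
\end{lemma}
\pf
Take $\xi\ll\gamma\ll\rho\ll\mu$ and let $X=U\setminus U'$. For an arc $e$
between $V\setminus U$ and $X$, let $c(e)$ count the $4$-cycles through $e$ that
alternate between these two sets. By (\ref{e2}) and Lemma \ref{l21}(d),
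$n|U|/50\le c(e)\le n|U|$. Put each such $e$ into a reserve $Y$ independently
with probability $\rho c(e)/(n|U|)$. The expectation of $Y$ is a combination of
$4$-cycles. So with high probability $Y$ is $\xi$-balanced on $V$, has at most
$2\rho n$ arcs at each vertex, and has the following properties.
\begin{itemize}
\item Each arc $uv$ outside $D[U]$ lies on at least $10^{-6}\rho^2|U|^2$ cycles
$uvxy$ with $x,y\in X$ and $vx,yu\in Y\cup D[U]$. Here we use Lemma
\ref{l21}(d) in $D[X\cup\{u,v\}]$.
\item Each $v\notin U$ has indegree and outdegree in $Y$ between $\rho|U|/200$
and $2\rho|U|$.
\item For $v\notin U$ and $a\in X$, all but at most $60\eta\rho|U|$ of the
$Y$-neighbors of $v$ form a $2\eta$-thick pair with $a$ in $D[X]$.
\end{itemize}

Lemma \ref{l24} gives a packing of $D-D[U]-Y$ that misses at most $\gamma n$
arcs at each vertex. Cover the missed arcs one at a time by arc-disjoint cycles
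from the first property, never choosing as $x$ or $y$ a vertex that has already
been chosen $\sqrt\gamma\,n$ times. At every stage only $O(\sqrt\gamma)n^2$
cycles are excluded, so this is possible.

All uncovered arcs at a vertex $v\notin U$ now belong to $Y$. Equally many of
them enter and leave $v$, and this number is at least $\rho|U|/300$. By the
third property and Hall's theorem, they can be paired into paths $avb$ with
$\{a,b\}$ $2\eta$-thick in $D[X]$. Close these paths one at a time by unused
paths $bxa$ with $x\in X$, never choosing an $x$ that has already been chosen
$\sqrt\rho\,n$ times. There are at most $2\rho n|U|$ paths to close, so only
$O(\sqrt\rho)n$ of at least $2\eta|X|$ choices are excluded. In total we use
$O(\sqrt\rho)n\le\mu^3n$ arcs of $D[U]$ at each vertex, and each of them has an
end in $X$.
\endpf

A {\em blow-up} of a digraph $H$ is obtained by adding clones of its vertices,
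with an arc from each copy of $a$ to each copy of $b$ whenever $ab\in H$.

\begin{lemma}\label{l26}
Let $H$ be a host as in Lemma \ref{l22} and let $L\subseteq H$ be divisible. A
sufficiently large blow-up of $H$ contains a digraph $A$, with no arc inside
$V(H)$, such that both $A$ and $A\cup L$ have decompositions.
\end{lemma}
\pf
By Lemma \ref{l22}, $L+\sum Q_i=\sum Q'_j$ for some $4$-cycles $Q_i,Q'_j$ of
$H$, with repetitions allowed. Place copies of all these cycles on pairwise
disjoint sets of clones. Let $G$ consist of $L$ and the copies of the $Q_i$, and
let $G'$ consist of the copies of the $Q'_j$. There is a bijection $e\mapsto e'$
from $G$ to $G'$ such that $e$ and $e'$ are copies of the same arc of $H$.

At every vertex of $G$ and of $G'$, pair the entering arcs with the leaving
arcs. For each $e\in G$, a copy of $uv\in H$, choose a cycle $uvx_ey_e$ of $H$.
We require $P(x_e,y_f)\ne\emptyset$ whenever $e$ is followed by $f$ in a pair of
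$G$, or $e'$ is followed by $f'$ in a pair of $G'$. Each $e$ takes part in at
most four conditions, so a greedy choice succeeds by Lemma \ref{l21}(c),(d). Now
replace all $x_e,y_e$ by distinct new clones, and let $M$ be the set of arcs
$x_ey_e$. For each pair $(e,f)$ of $G$ take a $2$-path from $x_e$ to $y_f$
through a new clone, and let $E$ be the union of these paths. Define $E'$ in the
same way from the pairs of $G'$.

Let $S$ contain, for each $e$, the arc from the head of $e$ to $x_e$ and the arc
from $y_e$ to the tail of $e$. Define $S'$ using the ends of $e'$ instead.
Finally, take one new clone $v^*$ of each $v\in V(H)$, and define $S^*$ using
$u^*,v^*$ in place of the ends of $e$. Each of
$$
G\cup M\cup S,\quad G'\cup M\cup S',\quad S\cup E,\quad S^*\cup E,\quad
S'\cup E',\quad S^*\cup E'
$$
has a decomposition. We may therefore take
$$
A=(G\setminus L)\cup(G'\cup M\cup S')\cup(S\cup E)\cup(S^*\cup E'),
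$$
because $A\cup L=G'\cup(G\cup M\cup S)\cup(S^*\cup E)\cup(S'\cup E')$.
\endpf

\noindent
{\bf Completing the proof of Theorem \ref{t2}.}
Take $1/n\ll1/m\ll\xi\ll\mu\ll\eta\ll\eps$. Choose at random a chain
$V(D)=U_0\supset U_1\supset\cdots\supset U_\ell$ with
$|U_{i+1}|=\lfloor\mu|U_i|\rfloor$, stopping at the first set of size at most
$m$. With probability at least $0.9$, the following hold for all $i$. The
digraph $D[U_i]$ is a $\xi$-balanced $(\eps/2,2\eta)$-host. If $i<\ell$ and
$a,b\in U_i$, then the densities of $N^\pm(a)$ and $P(a,b)$ in $U_i$ and in
$U_{i+1}$ are within $\xi$ of their densities in $V(D)$. Indeed, the probability
of failure at level $i$ is exponentially small in $|U_i|$.

Erd\H os \cite{Er} proved that for fixed $t$ and $s$, a subset of
$\{1,\ldots,n\}^t$ that contains no product of $t$ sets of size $s$ has size
$o(n^t)$. Apply this, with $t=|U_\ell|$, to the tuples that induce a given
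digraph but do not extend in $D$ to a blow-up with classes of size $s$. It
follows that with probability $1-o(1)$ the digraph $D[U_\ell]$ extends to such a
blow-up. Given $U_\ell$, the set $U_1$ is a random superset of it. So for $s$
large in terms of $m$, with probability at least $0.9$ half of every class lies
outside $U_1$. Fix a chain with all these properties.

For each divisible $L\subseteq D[U_\ell]$, take a digraph $A_L$ as in Lemma
\ref{l26}, using separate clones outside $U_1$ for different $L$. Delete all the
$A_L$ from $D$. This removes a bounded number of arcs, none inside $U_1$, and
leaves a divisible digraph $D_0$.

For $i=0,\ldots,\ell-1$ apply Lemma \ref{l25}, with parameters $\eps/4$ and
$3\eta$, to $D_i$ with $U=U_{i+1}$ and $U'=U_{i+2}$, where
$U_{\ell+1}=\emptyset$. Let $D_{i+1}$ be the uncovered digraph on $U_{i+1}$. It
is divisible, it contains $D[U_{i+2}]$, and it misses at most $\mu^3|U_i|$ arcs
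of $D[U_{i+1}]$ at each vertex. Hence the hypotheses of the lemma hold at the
next step. At the end we are left with a divisible $L\subseteq D[U_\ell]$. We
decompose $A_L\cup L$, and every other $A_{L'}$ by itself.
\endpf

\section{Proof of Theorem \ref{t1}}
Let $T$ be a regular tournament on $\Z_n$, where $n=2k+1$. An arc is
{\em forward} if it belongs to $R_n$, and {\em backward} otherwise. The set $B$
of backward arcs is Eulerian, since $T$ and $R_n$ are both regular. Let $r(v)$
be the number of backward arcs at $v$. We label the vertices so that $|B|$ is as
small as possible. A version of the first part of the next lemma, for limits of
tournaments, is due to Coregliano \cite{Co}.

\begin{lemma}\label{l31}
{\rm (a)} If $T$ has at most $\eps n^4$ diamonds, then
$|B|\le6\sqrt\eps\,n^2$.\\
{\rm (b)} For each $v$, the set $N^-(v)$ differs from every interval of $k$
elements of $\Z_n$ in at least $r(v)/3-O(1)$ elements.
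\end{lemma}
\pf
(a) Order a tournament so that its indegrees satisfy $d_1\le\cdots\le d_k$. The
number of arcs entering the first $j$ vertices is
$b_j=\sum_{i\le j}(d_i-i+1)$. Twice the number of $3$-cycles is
$$
\sum_i\bigl((i-1)^2-d_i^2\bigr)=\sum_{j<k}b_j(d_{j+1}-d_j+1)\ge\sum_jb_j,
$$
and the last sum is the total length of the arcs that go against the order.

Some vertex of $T$ has at most $\eps n^3$ $3$-cycles in its two neighborhoods
together. Label it $0$, its out-neighbors $1,\ldots,k$ and its in-neighbors
$k+1,\ldots,2k$, ordering each neighborhood as above. Put $\phi(i)=i$ for
$i\le k$ and $\phi(i)=i-k-1/2$ for $i>k$. A backward arc inside a neighborhood
decreases $\phi$ by its length, and every other backward arc increases $\phi$.
Since the backward arcs form an Eulerian digraph, the sum of $|\phi(a)-\phi(b)|$
over them is at most $4\eps n^3$. At most $2\sqrt\eps\,n^2$ pairs have
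$|\phi(a)-\phi(b)|\le\sqrt\eps\,n$, and (a) follows.

(b) Suppose that $N^-(v)$ differs from $\{j-k,\ldots,j-1\}$ in $r'$ elements,
and let $d=|vj|$. Then $2d\le r(v)+r'$. Move $v$ to position $j$ by shifting $d$
vertices by one place. This leaves at most $r'+O(1)$ backward arcs at $v$ and
creates at most $d$ others. By minimality $r(v)\le r'+d+O(1)$, and so
$r(v)\le3r'+O(1)$.
\endpf

It suffices to find a packing that misses at most $k+4$ arcs, since it has at
least $k^2/2-1$ cycles. Suppose that this is impossible for a sequence of
tournaments $T$ with $n\to\infty$. By Corollary \ref{c1}, $|B|=o(n^2)$. Let
$\eta$ be a constant for which case (II) of Theorem \ref{t2} holds, and fix
$\theta\ll\delta\ll\eta$. Implied constants may depend on $\theta$ and $\delta$.
Put
$$
W=\{v:\ r(v)>\theta n\},\qquad h=|W|=o(n).
$$
Terms such as $O(h)$ and $o(hn)$ are zero when $h=0$.

We first cover the arcs at $W$. The freedom in doing so will outweigh all later
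errors caused by $W$.

\begin{lemma}\label{l32}
There are a constant $c>0$ and packings $F_0,\ldots,F_t$ with
$$
\sigma(F_0)\le-chn,\qquad\sigma(F_t)\ge chn,\qquad
\sigma(F_{j+1})=\sigma(F_j)+4.
$$
Each $F_j$ covers all arcs that meet $W$, its other arcs are forward, and it has
$O(h)$ arcs at each vertex outside $W$.
\end{lemma}
\pf
If $h=0$, take $t=0$ and $F_0=\emptyset$. Otherwise, use Lemma \ref{l21}(d) to
cover the arcs $uv$ inside $W$ greedily by cycles $uvxy$ with $x,y\notin W$ and
$xy$ forward. These cycles belong to every $F_j$ and contribute $O(h^2)$ to
$\sigma$.

Fix $v\in W$. Let $I$ and $O$ be its in-neighbors and out-neighbors along
uncovered arcs, so that $|I|=|O|=k'=k-O(h)$. Split $\Z_n$ into
$K=\lceil20/\theta\rceil$ intervals that share $O$ as equally as possible. Some
two nonconsecutive intervals contain at least $k'/K^2$ elements of $I$ each.
Otherwise all but $k'/K$ elements of $I$ lie in two consecutive intervals, and
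$N^-(v)$ differs from an interval of $k$ elements in at most $6k/K+o(n)$
elements, contrary to Lemma \ref{l31}(b). So there are at least $c_1n^4$
quadruples $a,b,a',b'$ in this cyclic order with $a,a'\in I$ and $b,b'\in O$,
where $c_1=c_1(\theta)>0$. Each of them satisfies
\begin{equation}\label{e3}
[b,a]+[b',a']=[b',a]+[b,a']+n.
\end{equation}

Fix $\beta\ll\theta$, and call $(a,b)\in I\times O$ {\em fair} if
$|ab|\ge\beta n+r(a)+r(b)$. At most $(2\beta+o(1))n^2$ pairs are unfair, and
each vertex is in at most $5\theta n$ of them. The {\em value} of a perfect
matching between $I$ and $O$ is the sum of $[b,a]-n/2$ over its pairs. On pairs
of distinct vertices this function is antisymmetric and has zero row sums, so
its sum over $I\times O$ is $o(n^3)$.

Take a random perfect matching, list its pairs in random order, and group the
first half of the list into couples. With high probability its value is $o(n^2)$
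and it has at most $5\beta n$ unfair pairs. By (\ref{e3}), with high probability
it also has $c_2n$ couples in which exchanging partners raises the value by $n$,
and $c_2n$ couples in which this lowers it by $n$, with all pairs involved being
fair. Here $c_2>0$ depends only on $\theta$. Remove each unfair pair by
exchanging partners with a suitable fair pair from the second half of the list.
This changes the value by at most $5\beta n^2$ in total. Using the couples, we
obtain matchings of fair pairs whose values run from at most $-c_2n^2/2$ to at
least $c_2n^2/2$ in steps of $n$.

Given one such matching for each $v\in W$, close every path $avb$ by a path
$bxa$ of unused forward arcs with $x\notin W$. A fair pair has at least
$\beta n-1$ forward paths, so this can be done greedily with each $x$ chosen
$O(h)$ times. The resulting cycle has $\sigma$-value
$4(|av|+|vb|+[b,a])/n-4$. The sum of these values at $v$ is $4/n$ times the
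value of the matching, plus a term $O(h)$ that does not depend on any of the
choices. Changing the matchings one step at a time proves the lemma.
\endpf

Let $F$ be one of these packings and let $D=T-F$, an Eulerian digraph on
$\Z_n\setminus W$. Define the {\em length} of an arc $e$ of $T$ by
$$
\lambda(e)=\begin{cases}
|e|&\text{if $e$ is forward,}\\
n-|e|&\text{if $e$ is backward and $|e|>(1/2-\delta)n$,}\\
-|e|&\text{otherwise.}
\end{cases}
$$
From now on, the length of a path or cycle is the sum of the lengths of its
arcs. The {\em excess} of a set $S$ of arcs is
$\exc(S)=\sum_{e\in S}(4\lambda(e)/n-1)$. It agrees with $\sigma$ on forward
arcs. Since $\lambda(ab)\equiv b-a\pmod n$, an Eulerian $S$ has integer excess
congruent to $-|S|$ modulo $4$. In particular $\exc(D)\equiv k\pmod4$. With
$g(e)=\lambda(e)-|e|$ we have
\begin{equation}\label{e4}
\exc(D)=k-\sigma(F)+\frac4n\sum_{e\in D}g(e),
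\end{equation}
and the sum does not depend on $F$.

Our aim is to remove all backward arcs and reach excess zero. The following
objects let us adjust the excess. A {\em medium} arc is a backward arc with
$\delta n<|e|\le(1/2-\delta)n$. A $4$-cycle is {\em long} if its length is $2n$.
It is {\em null} if its length is $0$, it has no medium arc, and all its arcs
have $|e|\le3\delta n$. A pair $a,b\notin W$ with $0<d=[a,b]\le2\delta n$ is
{\em close}. A close pair is {\em bad} if $D$ has no $2$-path of length $n+d$
from $a$ to $b$ and no $2$-path of length $n-d$ from $b$ to $a$. Let $M$ be the
number of medium arcs of $D$ and let $m$ be the number of bad pairs.

\begin{lemma}\label{l33}
$D$ has a packing $\cal P$ of long cycles and a packing $\cal N$ of null cycles,
each with at most $\delta n/1000$ cycles through any vertex, such that
$$
-4M-4|{\cal N}|-8\delta n-o(hn)\ \le\ \exc(D)-k+\sigma(F)\ \le\
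\frac{|{\cal P}|}{500}-\frac{4m}{n}+o(hn).
$$
\end{lemma}
\pf
The {\em carry} of a $2$-path of length $\ell$ is $\lfloor\ell/n\rfloor$. For a
digraph $S\subseteq T$, let $J(S)$ be the sum of the carries of its $2$-paths,
minus the number of its arcs of negative length. We first prove that
\begin{equation}\label{e5}
\sum_{e\in D}g(e)=J(D)+o(hn^2).
\end{equation}
Let $J_x$ be the total carry of the $2$-paths of $T$ with middle vertex $x$. As
$[a,b]-n/2$ is antisymmetric with zero row sums, its sum over
$N^-(x)\times N^+(x)$ equals $-\sum_{a\in N^-(x)}([a,x]-n/2)$. A $2$-path of
length $\ell$ from $a$ to $b$ has carry $(\ell-[a,b])/n$. Using
$\sum_{e\ni x}|e|=k(k+1)$, we get
\begin{equation}\label{e6}
nJ_x=k\sum_{e\ni x}g(e)+\sum_{a\in N^-(x)}[a,x]-\frac{k(k+1)}2 .
\end{equation}
Here $[a,x]$ is $\lambda(ax)+n$ if $\lambda(ax)<0$, and is $\lambda(ax)$
otherwise. Summing over $x$ gives $J(T)=\sum_{e\in T}g(e)$, which is (\ref{e5})
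when $h=0$.

Let $h>0$, and let $G$ be the sum of $g(e)$ over the arcs that meet $W$. By
(\ref{e6}), the $2$-paths with middle vertex in $W$ have total carry
$G/2+O(h^2n)$. Let $e$ join $x\notin W$ to $W$. In each of the three cases of
the definition of $\lambda$,
$$
\sum_{\ell=1}^k\lfloor(\lambda(e)+\ell)/n\rfloor=g(e)/2+O(1).
$$
So the $2$-paths that contain $e$ and have middle vertex $x$ have total carry
$g(e)/2+O(r(x)+1)$. Deleting $W$ therefore decreases $J$ by $G+O(h^2n+h|B|)$. A
$2$-path with nonzero carry has a backward arc, so deleting the other arcs of
$F$ changes $J$ by $O(h|B|)$. This proves (\ref{e5}).

We now split $J(D)$ over pairs. Let $J_{ab}$ be the total carry of the $2$-paths
of $D$ between $a$ and $b$, in both directions, minus $1$ if $a$ and $b$ are
joined by a negative arc. By regularity, $p(b,a)-p(a,b)$ equals $1$ in $T$ if
$ab\in T$, and $-1$ otherwise. Below, $p$ refers to $D$, where this holds with
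error $O(h)$.

{\em The upper bound.} All lengths are less than $(1/2+\delta)n$, so
$J_{ab}\le0$ unless the pair is close. For a close pair with $[a,b]=d$, let $X$
count the $2$-paths of length $n+d$ from $a$ to $b$, and let $Y$ count those of
length $n-d$ from $b$ to $a$. Let $\nu=1$ if $ba\in T$, and $\nu=0$ otherwise.
All other $2$-paths from $b$ to $a$ have carry $-1$, so
$$
J_{ab}\le X+Y-p(b,a)-\nu.
$$
We have $Y\le p(b,a)$, $X\le p(a,b)$ and
$p(b,a)+\nu\ge\max\{p(a,b),1\}-O(h)$. Therefore
$$
J_{ab}\le\min\{X,Y\}+O(h),\qquad\text{and}\qquad
J_{ab}\le-1+O(h)\ \text{ if the pair is bad.}
$$
The error term is not needed when $X<Y$. Since $X\le r(a)+r(b)$ and
$Y\ge d-r(a)-r(b)-O(h)$, this covers all but $o(n^2)$ close pairs. For each
close pair, combine the two kinds of paths into $\min\{X,Y\}$ arc-disjoint long
cycles. Let $\cal C$ be the multiset of all these cycles. Then
\begin{equation}\label{e7}
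J(D)\le|{\cal C}|-m+o(hn^2).
\end{equation}

Every arc of these cycles has $|e|\ge(1/2-3\delta)n$. An arc lies in at most
$8\delta n$ members of $\cal C$, because one of its ends belongs to the close
pair. So a vertex lies in at most $56\delta^2n^2$ members. Let
${\cal P}\subseteq\cal C$ be a maximal packing with at most $\delta n/1000$
cycles through each vertex. Every member of $\cal C$ shares an arc with $\cal P$
or contains a vertex that has reached this limit. Hence
$|{\cal C}|\le10^6\delta n|{\cal P}|\le n|{\cal P}|/2000$. Together with
(\ref{e4}), (\ref{e5}) and (\ref{e7}), this gives the upper bound.

{\em The lower bound.} Temporarily add $n$ to the length of every medium arc.
This increases $\exc(D)$ by $4M$, and (\ref{e4}) and (\ref{e5}) remain valid
with the same proofs. All lengths are now at least $-\delta n$, so $J_{ab}\ge0$
unless the pair is close. For a close pair with $[a,b]=d$, let $X$ count the
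$2$-paths of length $d$ from $a$ to $b$, and let $Y$ count those of length $-d$
from $b$ to $a$. All other $2$-paths from $a$ to $b$ have carry $1$. Since
$X\le p(a,b)$ and $Y+\nu\le p(a,b)+1+O(h)$, we get
$$
J_{ab}\ge p(a,b)-X-Y-\nu\ge-\min\{X,Y\}-1-O(h).
$$
The error term is not needed when $Y<X$, and as before this covers all but
$o(n^2)$ close pairs. The paths combine into $\min\{X,Y\}$ arc-disjoint cycles
of length zero. Their arcs have length at most $3\delta n$, so none is medium
and the cycles are null. The packing argument above gives $\cal N$ with
$\sum\min\{X,Y\}\le n|{\cal N}|$. There are at most $2\delta n^2$ close pairs,
and the lower bound follows.
\endpf

The arcs that we leave uncovered must carry the remaining excess. Bad pairs make
this harder, but the term $-4m/n$ in Lemma \ref{l33} compensates for them. Put
$i_0=\lceil2\delta n\rceil$, so that $m/n\le i_0$.

\begin{lemma}\label{l34}
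Let $i$ be an integer with $m/n\le i\le i_0$, and let $Z$ be a set of at most
$n/200$ vertices. Then $D$ has an Eulerian subgraph $L$ with $\exc(L)=k-4i$ and
$|L|\le k+4$. Every arc of $L$ has length at least $n/200$ and an end outside
$Z$, and $L$ has at most $10\theta n$ arcs at each vertex.
\end{lemma}
\pf
After rotating the labels, the interval $I=[1,0.49n]$ of integers contains at
most $0.49m$ bad pairs. For $u,w\in I\setminus W$, a {\em step} from $u$ to $w$
is a $2$-path of $D$ from $u$ to $w$ of length $n+w-u$. All lengths are less
than $(1/2+\delta)n$, so the middle vertex of a step lies outside $I$ and both
its arcs have length at least $n/200$. If $u-w\ge3\theta n$, there are at least
$\theta n/2$ steps from $u$ to $w$ with both arcs forward. If
$0<u-w<3\theta n$ and the pair is not bad, there is a step in at least one
direction. We use only steps of these two kinds.

Choose $q\in\{2i+1,2i+2\}$ with $q\equiv k\pmod2$. Let
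$S=[0.02n,0.47n]\setminus(W\cup Z)$, so that $|S|\ge0.44n$, and let $b(v)$ be
the degree of $v$ in the graph of bad pairs on $S$. Order $S$ at random, and
keep the vertices that have fewer than $q$ earlier neighbors in this graph. The
expected number kept is
$$
\sum_{v\in S}\min\Bigl\{1,\frac q{b(v)+1}\Bigr\}\ge
\sum_{v\in S}\Bigl(1-\frac{b(v)+1}{4q}\Bigr)\ge
0.44n-\frac{0.98ni+0.49n}{8i+4}>\frac n4 .
$$
The kept vertices can be properly colored with $q$ colors. So there are $q$
disjoint subsets of $S$, possibly empty, that contain no bad pair and have total
size $(k-4i-q)/2$.

Every tournament has a Hamilton path (see \cite{Mo}). Hence each subset can be
ordered so that there is a step from every vertex to the next. Add a first
vertex $u\in[0.48n,0.49n]$ and a last vertex $w\in[1,0.01n]$, both outside
$W\cup Z$, with $wu\in D$. We use different vertices for different subsets. The
steps and the arc $wu$ form a closed walk. For a subset of size $s$, this walk
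has $2s+3$ arcs and length $(s+1)n$, so its excess is $2s+1$. Let $L$ be the
union of the $q$ walks. No arc is repeated, because each vertex of $I$ is
visited at most once and each arc has an end in $I$. Thus $\exc(L)=k-4i$ and
$|L|=k-4i+2q\le k+4$.

We can choose the steps of the first kind so that each vertex is the middle of
$O(1)$ of them. A vertex $x$ is the middle of at most $4\theta n+1$ steps of the
second kind. Indeed, at most $\theta n$ of them have a backward arc, and in the
others the first arc is forward with length at least $k-3\theta n$. This gives
the degree bound.
\endpf

\noindent
{\bf Completing the proof of Theorem \ref{t1}.}
By (\ref{e4}), the numbers $x_j=\exc(T-F_j)$ decrease in steps of $4$, and they
are congruent to $k$ modulo $4$. We choose $F$, an integer $i$, a digraph $L$ as
in Lemma \ref{l34}, some special cycles, and some marked medium arcs.

{\em Case 1: $x_t\le k-4i_0$.} Put $i=i_0$. If $x_j=k-4i_0$ for some $j$, take
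$F=F_j$, with no special cycles and no marked arcs. Otherwise $x_0<k-4i_0$, and
we take $F=F_0$. Since $\sigma(F_0)\le-chn$, Lemma \ref{l33} gives
$(k-4i_0-x_0)/4\le M+|{\cal N}|$. Choose marked arcs and special cycles from
$\cal N$ whose total number is $(k-4i_0-x_0)/4$. In both situations apply Lemma
\ref{l34} with $Z=\emptyset$. The bound on the lengths shows that $L$ avoids all
medium arcs and all null cycles.

{\em Case 2: $x_t>k-4i_0$.} Take $F=F_t$, and put
$$
s=\lceil|{\cal P}|/2000\rceil,\qquad i=\min\{i_0,\ (k-x_t)/4+s\}.
$$
Since $\sigma(F_t)\ge chn$, Lemma \ref{l33} gives $i\ge m/n$. We mark no arcs,
and take $(x_t-k)/4+i$ special cycles from $\cal P$. This number lies between
$0$ and $s$. If $s\le n/800$, choose these cycles first and apply Lemma
\ref{l34} with $Z$ their vertex set. Otherwise $|{\cal P}|\ge s+n$, so we can
choose $L$ first and then choose the special cycles to avoid it.

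Removing a long cycle lowers the excess by $4$, and removing a null cycle raises
it by $4$. So in both cases, deleting $L$ and the special cycles from $D$ leaves
a digraph whose excess is $-4$ times the number of marked arcs.

Now cover each remaining backward arc $e=uv$ by a cycle $uvxy$ whose other three
arcs are forward. We require the cycle to have length $0$ if $e$ is marked, and
length $n$ otherwise. The path $vxyu$ must then have a prescribed length
$\ell\in[\delta n,(3/2-\delta)n]$. Choose $x$ and then $y$ with $[v,x]$ and
$[x,y]$ within $\delta n/10$ of $\ell/3$. All three arcs then belong to $R_n$
and have total length $\ell$. We never choose a vertex of $W$ or a vertex that
has already been chosen $\theta n$ times, and there are only $o(n)$ such
vertices. At every stage, at most $\delta n/500+20\theta n\le\delta n/100$ arcs
of $R_n$ at any vertex outside $W$ are absent or used. There are at least
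$\delta n/5-1$ candidates for each of $x$ and $y$, so the choices can be made.

The remaining digraph on $\Z_n\setminus W$ is Eulerian, $\eta$-dense and
contained in $R_n$. Its excess, which now equals its $\sigma$-value, is zero. By
Theorem \ref{t2} it has a decomposition. Hence $T-L$ has a decomposition, where
$|L|\le k+4$. This contradicts the choice of $T$.
\endpf

\begin{thebibliography}{99}
\bibitem{AkYu} I. Akaria and R. Yuster, Packing edge-disjoint triangles in
regular and almost regular tournaments, {\em Discrete Math.} 338 (2015),
217--228.
\bibitem{AlSp} N. Alon and J. H. Spencer, {\em The Probabilistic Method}, 4th
ed., Wiley, 2016.
\bibitem{BGKLMO} B. Barber, S. Glock, D. K\"uhn, A. Lo, R. Montgomery and
D. Osthus, Minimalist designs, {\em Random Structures Algorithms} 57 (2020),
47--63.
\bibitem{BKLO} B. Barber, D. K\"uhn, A. Lo and D. Osthus, Edge-decompositions of
graphs with high minimum degree, {\em Adv. Math.} 288 (2016), 337--385.
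\bibitem{Br} R. A. Brualdi, Matrices of zeros and ones with fixed row and column
sum vectors, {\em Linear Algebra Appl.} 33 (1980), 159--231.
\bibitem{BrSh} R. A. Brualdi and J. Shen, Disjoint cycles in Eulerian digraphs
and the diameter of interchange graphs, {\em J. Combin. Theory Ser. B} 85
(2002), 189--196.
\bibitem{Co} L. N. Coregliano, Quasi-carousel tournaments, {\em J. Graph Theory}
88 (2018), 192--210.
\bibitem{EGJ} S. Ehard, S. Glock and F. Joos, Pseudorandom hypergraph matchings,
{\em Combin. Probab. Comput.} 29 (2020), 868--885.
\bibitem{Er} P. Erd\H os, On extremal problems of graphs and generalized graphs,
{\em Israel J. Math.} 2 (1964), 183--190.
\bibitem{GKLO} S. Glock, D. K\"uhn, A. Lo and D. Osthus, The existence of
designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$,
{\em Mem. Amer. Math. Soc.} 284 (2023).
\bibitem{KuOs} D. K\"uhn and D. Osthus, Hamilton decompositions of regular
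expanders: a proof of Kelly's conjecture for large tournaments, {\em Adv. Math.}
237 (2013), 62--146.
\bibitem{Mo} J. W. Moon, {\em Topics on Tournaments}, Holt, Rinehart and
Winston, 1968.
\bibitem{Wa} D. W. Walkup, Minimal interchanges of $(0,1)$-matrices and disjoint
circuits in a graph, {\em Canad. J. Math.} 17 (1965), 831--838.
\bibitem{Yu} R. Yuster, Packing $4$-cycles in Eulerian and bipartite Eulerian
tournaments with an application to distances in interchange graphs, {\em Ann.
Comb.} 9 (2005), 117--124.
\bibitem{Yu2} R. Yuster, Packing triangles in regular tournaments, {\em J. Graph
Theory} 74 (2013), 58--66.
\end{thebibliography}

\end{document}
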